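\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}{\mathrm{cup}}
\newcommand{\ca}{\mathrm{cap}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gl}{gldim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Calabi--Yau duality under Hopf--Galois twisting]{Calabi--Yau duality under Hopf--Galois twisting: arbitrary comodule algebras and a cosemisimple counterexample}
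\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved that a Galois object $A$ of a twisted Calabi--Yau Hopf algebra $H$ is twisted Calabi--Yau. We extend this from $A=H\square_HA$ to the twist $R\square_HA$ of an arbitrary $H$-comodule algebra $R$. Twisting preserves Hochschild dimension and Van den Bergh duality whenever the dimension stays finite. We give criteria for finiteness and a formula for the Nakayama automorphism. Finiteness can fail even for cosemisimple Hopf algebras in characteristic zero: we construct two of them with monoidally equivalent comodule categories, one twisted Calabi--Yau of dimension $3$ and the other of infinite global dimension.
\end{abstract}
\maketitle

\section{Introduction}

We work over a field $k$. For a nonzero algebra $R$ put
\[
\cd R=\pd_{R^e}R,\qquad \Omega^i(R)=\Ext^i_{R^e}(R,R\ot R).
\]
The inner structure of $R\ot R$ makes $\Omega^i(R)$ a bimodule. We say that $R$ is \emph{of type $FP_\infty$} if it has a resolution by finitely generated projective bimodules, and \emph{smooth} if also $\cd R<\infty$. A smooth algebra has \emph{Van den Bergh duality of dimension $d$} if $\Omega^i(R)=0$ for $i\ne d$ and $\Omega^d(R)$ is an invertible bimodule. It is \emph{twisted Calabi--Yau} (CY) if moreover $\Omega^d(R)\cong R^\mu$, the bimodule $R$ with right action twisted by an automorphism $\mu$, called the Nakayama automorphism.

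Throughout, $\C$ is a connected cogroupoid with bijective antipodes, $X$ and $Y$ are objects of $\C$, and
\[
H=\C(X,X),\quad A=\C(X,Y),\quad \bar A=\C(Y,X),\quad L=\C(Y,Y).
\]
Let $\sigma=S_{Y,X}S_{X,Y}$, an automorphism of $A$. Every left Galois object of a Hopf algebra with bijective antipode arises as such an $A$ \cite[Theorem 1.5, Remark 2.6]{Yu}.

\subsection*{Previously known results}
Yu \cite[Theorem 2.5]{Yu} proved that if $H$ is twisted CY of dimension $d$, with left homological integral $k_\xi$, then so is $A$, with Nakayama automorphism
\begin{equation}\label{yu}
a\longmapsto \xi(a_1^{X,X})\,\sigma(a_2^{X,Y}).
\end{equation}
The strongest subsequent results that I know are the following.
\begin{itemize}
\item If $H$ is twisted CY and $L$ is smooth, then $L$ is twisted CY (Wang, Yu and Zhang \cite{WYZ}). These authors asked whether smoothness of $L$ is automatic. Bichon \cite{B16} asked whether $\gl H=\gl L$ always holds.
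\item Zhu \cite{Z1} showed that type $FP_\infty$ passes from $H$ to $L$, and that $L$ is Artin--Schelter Gorenstein if $H$ is twisted CY. He answered both questions negatively, with Hopf algebras that are not cosemisimple.
\item If both global dimensions are finite, they are equal (Ren and Zhu \cite{RZ}, Bichon \cite{B26}). Also $\cd A=\gl H$ when the latter is finite \cite{B26}. For cosemisimple Hopf algebras, further positive results under extra hypotheses are in \cite{B22}.
\item Smoothness and the twisted CY property of faithfully flat Hopf--Galois extensions are treated by Le Clainche \cite{LC} and Zhu \cite{Z2}. Twists of connected graded algebras and of Frobenius algebras, including Nakayama automorphisms, are treated by Huang et al.\ \cite{H+}.
\end{itemize}

\subsection*{New results}
Our first theorem replaces the regular comodule algebra $H$ by any comodule algebra. It need not be graded, augmented or Galois. Parts (1)--(3) make no homological assumption on $H$ or $L$. We omit summation signs for elements of cotensor products.

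\begin{thmA}
Let $R\neq0$ be a right $H$-comodule algebra, and let $R'=R\square_HA$.
\begin{enumerate}
\item If $\cd R<\infty$, then $\cd R'=\cd R$ or $\cd R'=\infty$.
\item $R$ is of type $FP_\infty$ if and only if $R'$ is. In that case each $\Omega^i(R)$ has a canonical $H$-coaction, and
\[
\Omega^i(R')\cong\Omega^i(R)\square_HA
\]
as $R'$-bimodules, where $(r\ot a)(\omega\ot c)(s\ot b)=r\omega s\ot ac\,\sigma(b)$.
\item If $R$ has Van den Bergh duality of dimension $d$ and $\cd R'<\infty$, then $R'$ has Van den Bergh duality of dimension $d$.

Suppose in addition that $\Omega^d(R)$ is freely generated as a left module by an element $\omega$ with coaction $\omega\mapsto\omega\ot g$. Define $\mu$ by $\omega r=\mu(r)\omega$. Then $R'$ is twisted CY, with Nakayama automorphism
\[
\mu'(r\ot a)=\mu(r)\ot a_g\,\sigma(a)\,a_g^{-1}.
\]
Here $a_g$ is the unit of $A$, unique up to a scalar, with coaction $a_g\mapsto g\ot a_g$.
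\item If $\cd R<\infty$, then $\cd R'<\infty$ in each of the following cases.
\begin{enumerate}
\item $\gl H<\infty$, and $R={}^{\mathrm{co}K}H$ for a cosemisimple quotient Hopf algebra $K$ of $H$.
\item $\gl L<\infty$.
\item $H$ is cosemisimple, and its normalized integral $\chi$ satisfies $\chi(h_1xS(h_2))=\eps(h)\chi(x)$ for all $h,x\in H$.
\item $R$ is connected graded and the coaction preserves degrees.
\end{enumerate}
\end{enumerate}
\end{thmA}

Yu's theorem, including \eqref{yu}, is the case $K=k$ of (3) and (4a); see \S\ref{recover}. Under Yu's hypothesis on $H$, case (a) also transfers duality from the quantum homogeneous spaces ${}^{\mathrm{co}K}H$ to ${}^{\mathrm{co}K}A$. Case (b) applies to every comodule algebra over the Hopf algebras $\mathcal B(E)$ considered in \cite{Yu}, since these have global dimension $3$ \cite{B13}. Case (c) covers group algebras and coordinate rings of linearly reductive groups $G$. Thus every Galois twist of the coordinate ring of a smooth irreducible affine $G$-variety has Van den Bergh duality. Case (d) is included for completeness; compare \cite{H+}.

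The second theorem shows that cosemisimplicity alone is not enough in (c), even when $H$ is twisted CY.

\begin{thmB}
Let $k$ have characteristic zero. There are finitely generated cosemisimple Hopf algebras $H$ and $L$ over $k$, with monoidally equivalent comodule categories, such that $H$ is twisted CY of dimension $3$ and $\gl L=\infty$.
\end{thmB}

This answers the questions of \cite{B16} and \cite{WYZ} negatively in the cosemisimple case, which to my knowledge was open. The Gerstenhaber--Schack dimension $\cd_{GS}$ is a monoidal invariant and an upper bound for the global dimension \cite{B16}. Our $H$ therefore has $\cd H=3$ and $\cd_{GS}H=\infty$. Bichon \cite{B22} proved that $\cd=\cd_{GS}$ for cosemisimple Hopf algebras with $\cd_{GS}$ finite, so that hypothesis cannot be removed.

Finally, Yu's theorem is the only restriction, apart from symmetry, on which algebras of a cogroupoid with finitely many objects are twisted CY.

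\begin{corC}
Let $k$ have characteristic zero and let $\sim$ be a symmetric relation on a finite nonempty set $I$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a connected cogroupoid $\mathcal D$ with bijective antipodes and object set $I$ such that $\mathcal D(i,j)$ is twisted CY exactly when $i\sim j$.
\item[(ii)] If $i\sim i$, then $i\sim j$ for all $j$.
\end{enumerate}
In (i), all $\mathcal D(i,i)$ can be taken cosemisimple.
\end{corC}

\section{The twisting functor}

We use the following standard facts \cite{B14}. The functor $\Phi=-\square_HA$ is a $k$-linear monoidal equivalence from right $H$-comodules to right $L$-comodules, with quasi-inverse $-\square_L\bar A$. Its monoidal structure is
\[
(v\ot a)\ot(w\ot b)\mapsto v\ot w\ot ab.
\]
In particular $\Phi$ is exact and preserves finite dimensionality. Comultiplication gives algebra isomorphisms $A\cong\Phi(H)$ and $L\cong\Phi(\bar A)$. The antipodes reverse products and coproducts.

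Write $h\mapsto h^+\ot h^-$ for the comultiplication $H\to A\ot\bar A$. The antipode axioms at $X$ say
\begin{equation}\label{ant}
h^+S_{Y,X}(h^-)=\eps(h)1,\qquad S_{X,Y}(h^+)h^-=\eps(h)1.
\end{equation}
For $v$ in a comodule $V$, coassociativity gives $v_0\ot v_1^+\ot v_1^-\in\Phi(V)\ot\bar A$. For $v\ot a\in\Phi(V)$ we have
\begin{equation}\label{cot}
v_0\ot v_1^+\ot v_1^-\ot a=v\ot a_1^{X,Y}\ot a_2^{Y,X}\ot a_3^{X,Y}.
\end{equation}

\begin{lem}\label{free}
The following maps are bijective:
\begin{align*}
\Phi(V)\ot A&\to V\ot A,& (v\ot a)\ot b&\mapsto v\ot ab,\\
A\ot\Phi(V)&\to V\ot A,& b\ot(v\ot a)&\mapsto v\ot ba.
\end{align*}
Hence $R\ot A$ is free as a left $R'$-module, and free of rank one as an $A$-$R'$-bimodule. Also $\bar A\ot A$ is a free left $L$-module.
\end{lem}

\begin{proof}
The inverses send $v\ot b$ to
\[
(v_0\ot v_1^+)\ot S_{Y,X}(v_1^-)b\qquad\text{and}\qquad bS_{X,Y}^{-1}(v_1^-)\ot(v_0\ot v_1^+),
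\]
respectively. The composites on $V\ot A$ are the identity by \eqref{ant}. The other composites are the identity by \eqref{cot} and the antipode axioms at $Y$. For the remaining assertions take $V=R$ and $V=\bar A$.
\end{proof}

For a comodule $W$, let $W^\sharp$ be $W$ with coaction $w\mapsto w_0\ot S^2(w_1)$. The left coaction sends $\sigma(a)$ to $S^2(a_1^{X,X})\ot\sigma(a_2^{X,Y})$. So there is a natural linear isomorphism
\[
j=\id\ot\sigma:\Phi(W)\to\Phi(W^\sharp).
\]
It is an algebra isomorphism if $W$ is a comodule algebra.

For a finite-dimensional comodule $U$, give $U^*$ the usual coaction, for which $\mathrm{ev}:U^*\ot U\to k$ and $\mathrm{coev}:k\to U\ot U^*$ are colinear. Then $U^{**}=U^\sharp$. Since $\Phi$ is monoidal, $\Phi(\mathrm{ev})$ identifies $\Phi(U^*)$ with $\Phi(U)^*$, and then $\Phi(\mathrm{coev})$ becomes the coevaluation of $\Phi(U)$.

\begin{lem}\label{dd}
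The resulting identification $\Phi(U)=\Phi(U)^{**}\cong\Phi(U^{**})$ is $j$.
\end{lem}

\begin{proof}
Let $(u_i)$ be a basis of $U$, with dual basis $(u^i)$ and coaction $u_l\mapsto\sum_iu_i\ot t_{il}$. Choose dual bases
\[
x_\alpha=\sum_iu_i\ot b_{i\alpha}\ \text{ of }\Phi(U),\qquad y_\alpha=\sum_iu^i\ot a_{\alpha i}\ \text{ of }\Phi(U^*).
\]
Compatibility with evaluation and coevaluation says that the rectangular matrices $a$ and $b$ are mutually inverse.

Since $\sum_i u_i\ot t_{il}^+\ot t_{il}^-\in\Phi(U)\ot\bar A$, we can write $t_{il}^+\ot t_{il}^-=\sum_\alpha b_{i\alpha}\ot c_{\alpha l}$. The first identity in \eqref{ant} gives $S_{Y,X}(c_{\alpha l})=a_{\alpha l}$. Applying $S_{Y,X}$ to the second gives
\[
\sum_\alpha a_{\alpha l}\,\sigma(b_{i\alpha})=\delta_{il}.
\]
Thus $\Phi(\mathrm{coev}_{U^*})(1)=\sum_\alpha y_\alpha\ot j(x_\alpha)$. So $(j(x_\alpha))$ is the basis dual to $(y_\alpha)$, as claimed.
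\end{proof}

An \emph{equivariant} module or bimodule means one in the monoidal category of $H$-comodules.

\section{Hochschild dimension}

\subsection{Proof of Theorem A(1)}
We adapt the top-degree argument of \cite{B26}. By the symmetry between $X$ and $Y$, it suffices to show that $n=\cd R'<\infty$ implies $n\le\cd R$.

The functor $\Ext^n_{R'^e}(R',-)$ is nonzero and right exact. It is therefore nonzero on some free bimodule $R'\ot V\ot R'$. Put $D=R\ot A$. By Lemma \ref{free}, $D$ is nonzero and free over its subalgebra $R'$ on each side. Induction and restriction give
\[
\Ext^n_{D\ot R'^{op}}(D,\,D\ot V\ot R')\cong\Ext^n_{R'^e}(R',\,D\ot V\ot R').
\]
The right side is nonzero, because $R'\ot V\ot R'$ is a direct summand of $D\ot V\ot R'$. Hence $n\le\pd_{D\ot R'^{op}}D$.

The exact functor $W\mapsto W\ot A$ takes $R$-bimodules to $D$-$R'$-bimodules and preserves direct sums. It takes $R$ to $D$. By Lemma \ref{free} it takes $R\ot R$ to the free bimodule $R\ot(R\ot A)\cong D\ot R'$. Thus $\pd_{D\ot R'^{op}}D\le\cd R$. \qed

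\subsection{Proof of Theorem A(4)}
Put $d=\cd R$.

\emph{Case (a).} Here $R'\cong B:={}^{\mathrm{co}K}A$. The canonical map $A\ot A\to K\ot A$ is surjective, since $A$ is $H$-Galois. As $K$ is cosemisimple, its antipode is bijective and $A$ is an injective $K$-comodule. A comodule algebra with these properties is projective on both sides over its coinvariants \cite{Sch,SS}. So $A^e$ is projective over $B^e$. The normalized integral of $K$ gives a $B$-bimodule retraction $A\to B$. Therefore
\[
\cd B\le\pd_{B^e}A\le\cd A\le\gl H.
\]
The last inequality holds because $\Ext^*_{A^e}(A,M)\cong\Ext_H^*(k,M)$ for a suitable $H$-action on $M$ \cite[Lemma 2.2]{Yu}.

\emph{Case (b).} The map $r\mapsto(r_0\ot r_1^+)\ot r_1^-$ is an algebra homomorphism $R\to R'\ot\bar A$. It makes $N=R'\ot\bar A$ an $R$-$R'$-bimodule, free as a right $R'$-module. Tensoring a projective bimodule resolution of $R$ with $N$ over $R$ shows that $\pd_{R\ot R'^{op}}N\le d$.

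For an $R$-$R'$-bimodule $W$, make $W\ot A$ an $R'$-bimodule, with left action through $R'\subset R\ot A$ and right action on $W$. This functor is exact, and it preserves free bimodules by Lemma \ref{free}. Hence $\pd_{R'^e}(N\ot A)\le d$.

For a left $L$-module $E$, let $R'\odot E$ be $R'\ot E$ with bimodule structure
\[
x(y\ot e)z=x_0yz\ot x_1e.
\]
This functor of $E$ is exact and preserves direct sums. By \eqref{cot}, $N\ot A=R'\odot(\bar A\ot A)$, and $\bar A\ot A$ is a nonzero free $L$-module. So $\pd_{R'^e}(R'\odot E)\le d$ for every projective $E$. Applying $R'\odot-$ to a finite projective resolution of $k$ gives $\cd R'\le d+\gl L$.

\emph{Case (c).} We use the standard averaging argument; compare \cite{B16,B22}. The bar resolution of $R$ is equivariant. Its $d$-th syzygy $Z$ is projective as a bimodule, so the action map $R\ot Z\ot R\to Z$ has a bimodule section $f$. Its average
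\[
\bar f(z)=f(z_0)_0\,\chi\bigl(f(z_0)_1S(z_1)\bigr)
\]
is a colinear section. It is also a bimodule map, since
\[
\bar f(rzs)=r_0f(z_0)_0s_0\,\chi\bigl(r_1f(z_0)_1s_1S(s_2)S(z_1)S(r_2)\bigr)=r\bar f(z)s.
\]
Thus $\Phi(Z)$ is a summand of $R'\ot\Phi(Z)\ot R'$. It is the $d$-th syzygy in the bar resolution of $R'$, so $\cd R'\le d$.

\emph{Case (d).} The algebra $R'$ is connected graded. Applying $\Phi$ to the reduced bar complex gives $\Tor_i^{R'}(k,k)\cong\Phi(\Tor_i^R(k,k))$. The Hochschild dimension of a connected graded algebra is the supremum of the $i$ with $\Tor_i(k,k)\neq0$. \qed

\section{The dualizing bimodule}

For Hopf algebras, equivariant resolutions were used in \cite{B13,WYZ}, and Wu and Zhu \cite{WZ} used them to put a coaction on homological integrals. For a general comodule algebra, the key point is that dualizing a map of free bimodules can be expressed by evaluations and coevaluations.

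\subsection{Proof of Theorem A(2)}

\emph{Step 1: resolutions.}
Suppose $R$ is of type $FP_\infty$. It has an equivariant resolution $P_\bullet$ with $P_i=R\ot V_i\ot R$ and $V_i$ a finite-dimensional comodule. Indeed, start with $P_0=R\ot R$. At each stage the kernel is finitely generated, by Schanuel's lemma. Take $V_{i+1}$ to be a finite-dimensional subcomodule containing a set of generators.

Then $\Phi(P_i)=R'\ot\Phi(V_i)\ot R'$, and $\Phi(P_\bullet)$ resolves $R'$. So $R'$ is of type $FP_\infty$. The converse follows by symmetry.

\emph{Step 2: the coaction.}
Write $P^\vee=\Hom_{R^e}(P,R\ot R)$ and $T=R^\sharp$. For a finite-dimensional comodule $V$, identify
\[
(R\ot V\ot R)^\vee=R\ot V^*\ot T,
\]
where $r\ot\phi\ot s$ is the map sending $1\ot v\ot1$ to $\phi(v)\,s\ot r$. The right side is an equivariant $R$-$T$-bimodule.

Let $f:R\ot V\ot R\to R\ot W\ot R$ be an equivariant bimodule map, with $V,W$ finite-dimensional. Choose a finite-dimensional subcomodule $U\subset R$ with $f(V)\subset U\ot W\ot U$, and write $f(v)=f^1(v)\ot f^2(v)\ot f^3(v)$. For $\psi\in W^*$ and dual bases $(v_i),(v^i)$,
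\[
f^\vee(1\ot\psi\ot1)=\sum_i\psi(f^2(v_i))\,f^3(v_i)\ot v^i\ot f^1(v_i).
\]
As a function of $\psi$, this is the composite
\begin{equation}\label{rot}
\begin{aligned}
W^*&\longrightarrow W^*\ot U^*\ot V\ot V^*\ot U^{**}\\
&\xrightarrow{\ f\ }W^*\ot U^*\ot U\ot W\ot U\ot V^*\ot U^{**}\\
&\longrightarrow U\ot V^*\ot U^{**}.
\end{aligned}
\end{equation}
The first arrow inserts $\mathrm{coev}_{U^*}$ and then $\mathrm{coev}_V$. The last applies $\mathrm{ev}_U$ and then $\mathrm{ev}_W$. All arrows are colinear, and $U^{**}=U^\sharp\subset T$. Hence $f^\vee$ is colinear. So $\Omega^i(R)=H^i(P_\bullet^\vee)$ is an equivariant $R$-$T$-bimodule.

This coaction does not depend on the resolution. Given two resolutions $P_\bullet,\tilde P_\bullet$ as in Step 1, we build a third, $N_\bullet$, with equivariant chain maps to both. Let $Z$ be the kernel at stage $i$ of $N_\bullet$, with $Z=R$ for $i=-1$. The fibre product $P_{i+1}\times_{P_i}Z\times_{\tilde P_i}\tilde P_{i+1}$ surjects onto $Z$, where $P_{-1}=\tilde P_{-1}=R$. Take $N_{i+1}$ free on a finite-dimensional subcomodule of it whose image generates $Z$. The duals of the two chain maps are colinear and induce the canonical isomorphisms on $\Ext$.

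\emph{Step 3: comparison.}
Identify $\Phi(V^*)$ with $\Phi(V)^*$, and $R'$ with $\Phi(T)$ through $j$. This gives isomorphisms of $R'$-bimodules
\[
\Phi(P_i^\vee)\cong R'\ot\Phi(V_i)^*\ot R'=\Phi(P_i)^\vee.
\]
Since $\Phi$ preserves evaluations and coevaluations, it takes \eqref{rot} to the same composite for $\Phi(f)$ and the subspace $\Phi(U)\subset R'$. By Lemma \ref{dd}, the identification of $\Phi(U^{**})$ with $\Phi(U)$ used here is the restriction of our identification of $\Phi(T)$ with $R'$. Thus $\Phi(f^\vee)$ and $\Phi(f)^\vee$ agree on generators, and so they are equal.

It follows that $\Phi(P_\bullet^\vee)\cong\Phi(P_\bullet)^\vee$ as complexes. Since $\Phi$ is exact, $\Phi(\Omega^i(R))\cong\Omega^i(R')$. The right action is through $j=\id\ot\sigma$, as stated. \qed

\subsection{Proof of Theorem A(3)}
By (2), $R'$ is smooth, $\Omega^i(R')=0$ for $i\ne d$, and $\Omega^d(R')=\Phi(\Omega)$, where $\Omega=\Omega^d(R)$. We show that the inverse of $\Omega$ is equivariant.

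As a right $T$-module, $\Omega$ is finitely generated projective. As in Step 1, it has an equivariant presentation
\[
W\ot T\to V\ot T\to\Omega\to0
\]
with $V,W$ finite-dimensional. For an equivariant right $T$-module $N$, the space $\Hom_T(\Omega,N)$ is the kernel of the induced map $N\ot V^*\to N\ot W^*$. That map is colinear, being composed of $\mathrm{coev}_W$, the map $W\to V\ot T$, $\mathrm{ev}_V$ and the action on $N$. So $\Hom_T(\Omega,N)$ is a comodule. By construction, a linear map from a comodule $Z$ to $\Hom_T(\Omega,N)$ is colinear if and only if the associated map $Z\ot\Omega\to N$ is colinear.

This criterion shows that $\Omega^{-1}=\Hom_T(\Omega,T)$ is an equivariant $T$-$R$-bimodule, and that the canonical maps
\[
\Omega^{-1}\ot_R\Omega\to T,\qquad \Omega\ot_T\Omega^{-1}\to\Hom_T(\Omega,\Omega)\leftarrow R
\]
are colinear. They are bijective because $\Omega$ is invertible. The exact monoidal functor $\Phi$ preserves relative tensor products, so $\Phi(\Omega)$ is invertible. This proves the first assertion.

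Now let $\omega$ be as in the statement. Then $\Omega\cong R\ot k\omega$ as equivariant left modules, so $\Phi(\Omega)\cong R'\ot\Phi(k\omega)$. Since $k\omega$ is an invertible comodule, $\Phi(k\omega)$ is one-dimensional, spanned by some $\omega'=\omega\ot a_g$. By monoidality, $a_ga_{g^{-1}}$ and $a_{g^{-1}}a_g$ are nonzero scalars, so $a_g$ is a unit. For $r\ot a\in R'$,
\[
\omega'\cdot(r\ot a)=\mu(r)\omega\ot a_g\sigma(a)=\bigl(\mu(r)\ot a_g\sigma(a)a_g^{-1}\bigr)\cdot\omega'.
\]
Since $\omega'$ freely generates $\Phi(\Omega)$ on the left, the stated formula defines an endomorphism $\mu'$ of $R'$ with $\Phi(\Omega)\cong R'^{\mu'}$. It is an automorphism because $\Phi(\Omega)$ is invertible. \qed

\subsection{Recovering Yu's theorem}\label{recover}
Let $R=H$ be twisted CY of dimension $d$. Then $R'\cong A$, and $\cd A<\infty$ by (4a) with $K=k$. The fundamental theorem of Hopf modules, applied to $H^{op}$, gives $\Omega\cong H\ot\Omega^{\mathrm{co}H}$. As $k\ot_H\Omega$ is one-dimensional, $\Omega$ has a coinvariant free generator. So (3) applies with $g=1$ and $a_g=1$. We have $\xi=\eps\mu$ \cite[Lemma 1.7]{Yu}, so the isomorphism $\eps\ot\id:H\square_HA\to A$ turns $\mu'$ into \eqref{yu}.

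In this situation $R=\bar A\cong A^{op}$ is twisted CY and has twist $L$. So, for twisted CY $H$, condition (4b) is necessary as well as sufficient for $\Phi$ to preserve Van den Bergh duality of all comodule algebras.

\section{The cosemisimple example}

From now on $k$ has characteristic zero. Put
\[
Q=\operatorname{diag}(q_1,q_2,q_3)=\operatorname{diag}(1,1,-2),\qquad \delta_0=\tr Q^{-1}=\tfrac32,\qquad\delta_1=\tr Q=0.
\]
We construct a semisimple tensor category with two fibre functors. One sends a certain algebra object to $\Mat_3(k)$, and the other sends it to an exterior algebra.

\subsection{A semisimple category}
We use the two-coloured Temperley--Lieb $2$-category (see \cite{El}). It is the strict $k$-linear $2$-category with objects $s\in\mathbb Z/2$, generating $1$-morphisms $V_s$ from $s$ to $s+1$, and generating $2$-morphisms
\[
\cu_s:1_s\to V_sV_{s+1},\qquad\ca_s:V_sV_{s+1}\to1_s.
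\]
Horizontal composition is written by juxtaposition from left to right. The relations are $\ca_s\circ\cu_s=\delta_s$ and the zigzag relations
\[
(\ca_sV_s)\circ(V_s\cu_{s+1})=\id_{V_s}=(V_s\ca_{s+1})\circ(\cu_sV_s).
\]

Let $w_m=V_0V_1V_0\cdots$ be the word with $m$ letters, with $w_0=1_0$. A \emph{cap} or \emph{cup} means a generator with identities on either side. A cap applied after a cup either cancels it up to a scalar or commutes past it. So every morphism $w_m\to w_l$ is a linear combination of composites of caps followed by cups.

Wenzl's recursion \cite{We} works for these words, although $\delta_1=0$.

\begin{lem}\label{jw}
There are idempotents $p_m\in\End(w_m)$ with the following properties.
\begin{enumerate}
\item[(i)] $c\circ p_m=0$ for every cap $c$, and $p_m\circ c=0$ for every cup $c$.
\item[(ii)] $1-p_m$ is a linear combination of composites that start with a cap and end with a cup.
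\item[(iii)] In the additive idempotent completion, the objects $J_m=(w_m,p_m)$ satisfy $J_mV_m\cong J_{m+1}\oplus J_{m-1}$, where $J_{-1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $l\geq1$ put $\lambda_{2l-1}=l\delta_0$ and $\lambda_{2l}=-1/(l\delta_0)$. These scalars are nonzero and satisfy $\lambda_{m+1}=\delta_m-\lambda_m^{-1}$. Let $p_0,p_1$ be identities. Given $p_m$, set
\[
i_m=(p_mV_m)\circ(w_{m-1}\cu_{m-1}),\qquad r_m=(w_{m-1}\ca_{m-1})\circ(p_mV_m).
\]
Assume inductively that (i) and (ii) hold up to $m$ and that $r_mi_m=\lambda_mp_{m-1}$. This is true for $m=1$.

By (i) and (ii), $p_m$ absorbs $p_{m-1}V_{m-1}$ on both sides. So $\lambda_m^{-1}i_mr_m$ is an idempotent endomorphism of $J_mV_m$ with image isomorphic to $J_{m-1}$. Define
\[
p_{m+1}=p_mV_m-\lambda_m^{-1}i_mr_m.
\]
Then (ii) and (iii) hold. The last cap composed with $p_{m+1}$ gives $r_m-p_{m-1}r_m=0$. The other caps kill $p_mV_m$, and hence $p_{m+1}$. Cups are treated in the same way. Finally, the defining relations give $r_{m+1}i_{m+1}=(\delta_m-\lambda_m^{-1})p_m=\lambda_{m+1}p_m$.
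\end{proof}

Define a $2$-functor $F$ to vector spaces by $F(V_0)=F(V_1)=k^3$, with basis $(y_i)$ and dual basis $(x_i)$, and
\begin{align*}
F(\cu_0)&=\sum_iy_i\ot y_i,& F(\ca_0)&=\sum_iq_i^{-1}x_i\ot x_i,\\
F(\cu_1)&=\sum_iq_i\,y_i\ot y_i,& F(\ca_1)&=\sum_ix_i\ot x_i.
\end{align*}
The relations are immediate. The numbers $n_m=\dim F(J_m)$ satisfy
\begin{equation}\label{rec}
n_{-1}=0,\qquad n_0=1,\qquad n_{m+1}=3n_m-n_{m-1}.
\end{equation}
In particular $J_m\ne0$ for $m\geq0$. By Lemma \ref{jw}(i), $\End(J_m)=k$ and $\Hom(J_m,J_l)=0$ for $m\ne l$. By (iii), $w_m$ is the direct sum of $J_m$ and copies of the $J_l$ with $l<m$ and $l\equiv m\pmod 2$.

Let $\mathcal S$ be the additive idempotent completion of the monoidal category with objects $w_{2m}$. It is semisimple with simple objects $J_{2m}$, and it is rigid by the zigzag relations. Any $k$-linear monoidal functor from $\mathcal S$ to vector spaces is exact. It is also faithful, since $\mathrm{ev}:J^*\ot J\to1$ splits for $J\ne0$.

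By Tannaka reconstruction \cite[\S5.4]{EGNO}, the coend $H$ of $F|_{\mathcal S}$ is a Hopf algebra, and $F$ identifies $\mathcal S$ with its monoidal category of finite-dimensional comodules. So $H$ is cosemisimple, and in particular its antipode is bijective.

\subsection{The second fibre functor}
Let $\Lambda$ be the exterior algebra on generators $\alpha,\beta$. Define $\varphi:\Lambda\to k$ by
\[
\varphi(1)=\delta_0,\qquad\varphi(\alpha)=\varphi(\beta)=0,\qquad\varphi(\alpha\beta)=1.
\]
A Frobenius algebra of this kind appears in the category of $\mathfrak{osp}(1|2)$-modules in \cite{KOK}; we need no results about that category. Put
\[
c=\sum_ia_i\ot b_i=1\ot\alpha\beta+\alpha\beta\ot1-\alpha\ot\beta+\beta\ot\alpha-\delta_0\,\alpha\beta\ot\alpha\beta.
\]
Direct computation, for $z=1,\alpha,\beta,\alpha\beta$, gives
\begin{equation}\label{frob}
\sum_i\varphi(za_i)b_i=z=\sum_ia_i\varphi(b_iz),\qquad\sum_ia_ib_i=0.
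\end{equation}
The first two identities imply $zc=cz$.

Define a $2$-functor $F'$ to algebras and bimodules by
\[
0\mapsto k,\qquad1\mapsto\Lambda,\qquad V_0\mapsto{}_k\Lambda_\Lambda,\qquad V_1\mapsto{}_\Lambda\Lambda_k.
\]
Send $\cu_0$ to the unit, $\ca_0$ to $\varphi$, $\cu_1$ to $z\mapsto zc$, and $\ca_1$ to the multiplication $\Lambda\ot\Lambda\to\Lambda$. The relations are the unit axioms, \eqref{frob}, and $\varphi(1)=\delta_0$. So $F'$ gives a second fibre functor on $\mathcal S$.

Every fibre functor on finite-dimensional $H$-comodules is monoidally isomorphic to $-\square_HA$ for a left Galois object $A$ \cite{Ul}. Take $A$ corresponding to $F'$, and let $\C$ and $L$ be the associated two-object cogroupoid and Hopf algebra. Then $L$ is cosemisimple. Both $H$ and $L$ are generated by the finitely many matrix coefficients of $w_2$.

\begin{prop}\label{inf}
$\gl L=\infty$.
\end{prop}

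\begin{proof}
The object $w_2$ is an algebra in $\mathcal S$, with unit $\cu_0$ and product $V_0\,\ca_1V_1$. As algebras, $F(w_2)=\Mat_3(k)$ and $F'(w_2)=\Lambda$. So $R=\Mat_3(k)$ is an $H$-comodule algebra with $R'\cong\Lambda$. If $\gl L$ were finite, parts (1) and (4b) of Theorem A would give $\cd\Lambda=\cd R=0$. But $\Lambda$ is not semisimple.
\end{proof}

\subsection{A presentation of $H$}
Let $\U$ be the algebra generated by orthogonal idempotents $e_0,e_1$ with sum $1$, and elements $u_{ij}\in e_0\U e_1$ and $v_{ij}\in e_1\U e_0$ for $1\le i,j\le3$, subject to
\begin{equation}\label{rel}
uv^t=e_0I,\qquad v^tu=e_1I,\qquad vQu^t=e_1Q,\qquad u^tQ^{-1}v=e_0Q^{-1}.
\end{equation}
Put $M=e_0\U=M_0\oplus M_1$, where $M_s=e_0\U e_s$. It is spanned by the alternating words $u_{i_1j_1}v_{i_2j_2}\cdots$. Identify a formal word of length $m$ with
\[
x_{i_1}x_{i_2}\cdots\ot y_{j_1}y_{j_2}\cdots\in F(w_m)^*\ot F(w_m).
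\]
The relations \eqref{rel}, inserted into words, are exactly the relations $F(f)^*\phi\ot z=\phi\ot F(f)z$ for $f$ a cup or a cap. Hence $M$ is the coend of $F$ over all the $w_m$, and $M_0=H$ as an algebra. The counit extends to an $H$-linear map $\eps:M\to k$, sending a word to $\delta_{i_1j_1}\delta_{i_2j_2}\cdots$.

Since $e_1=\sum_lv_{l1}u_{l1}$, we have $\U e_0\U=\U$. By Morita theory, $M$ is a finitely generated projective left $H$-module, and $\Hom_H(M,H)=\U e_0$.

Let $M_{\le m}$ be the span of the words of length at most $m$. Let $G'_m$ be the quotient of $F(w_m)$ by the images of all cups. Let $G_m$ be the quotient of $F(w_m)^*$ by the images of the transposes of all caps.

\begin{lem}\label{gr}
Let $m\ge0$.
\begin{enumerate}
\item[(i)] $M_{\le m}/M_{\le m-1}\cong G_m\ot G'_m$, of dimension $n_m^2$. Right multiplication by $u_{ij}$ for even $m$, or $v_{ij}$ for odd $m$, induces concatenation with $x_i\ot y_j$.
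\item[(ii)] The concatenation map $G_m\ot k^3\to G_{m+1}$ has kernel of dimension $n_{m-1}$. If $z\in G_m$ and $zx_i=0$ for all $i$, then $z=0$. The same holds for $G'$ and the $y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{jw}(i),(ii), the subspaces factored out are the kernels of $F(p_m)$ and $F(p_m)^*$. So $\dim G_m=\dim G'_m=n_m$.

A coend is unchanged by additive idempotent completion. By semisimplicity, $M=\bigoplus_lF(J_l)^*\ot F(J_l)$, and $M_{\le m}$ is the sum of the terms with $l\le m$. The natural surjection $G_m\ot G'_m\to M_{\le m}/M_{\le m-1}$ is therefore bijective. This proves (i).

By definition there is an exact sequence
\[
G_{m-1}\to G_m\ot k^3\to G_{m+1}\to0,
\]
where $G_{-1}=0$ and the first map is $z\mapsto\sum_ic_i\,zx_i\ot x_i$ with nonzero scalars $c_i$. By \eqref{rec}, the kernel of the second map has dimension $n_{m-1}$, so the first map is injective. Since this holds for all $m$, (ii) follows for $G$. The proof for $G'$ is the same.
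\end{proof}

\subsection{A resolution of the trivial module}
The following complex is modelled on those of Collins, H\"artel and Thom \cite{CHT} and Bichon \cite{B13}. We prove its exactness directly.

Write $Z=Z_0+Z_1$ for the decomposition of $Z\in\Mat_3(M)$ along $M_0\oplus M_1$, and likewise $h=h_0+h_1$ for $h\in M$. Define left $H$-linear maps
\begin{align*}
\tau(Z)&=Z_0^tu+Q^{-1}Z_1^tvQ,\\
d_1(Z)&=\tr(Z_0u^t-Z_0)+\tr(Z_1v^t-Z_1),\\
d_3(h)&=(1-\tau)(h_0Q^{-1}+h_1Q)=h_0(Q^{-1}-Q^{-1}u)+h_1(Q-vQ).
\end{align*}
By \eqref{rel}, $d_1\tau=-d_1$, and $\tau$ is bijective with
\[
\tau^{-1}(Z)=(QZ_0u^tQ^{-1})^t+(Z_1v^t)^t.
\]
The maps $\tau$ and $\tau^{-1}$ agree on $h_0Q^{-1}+h_1Q$, so $(1+\tau)d_3=0$. Note also that $1+\tau$ and $1+\tau^{-1}$ have the same kernel and the same image.

\begin{prop}\label{res}
The following sequence is exact:
\[
0\to M\xrightarrow{d_3}\Mat_3(M)\xrightarrow{1+\tau}\Mat_3(M)\xrightarrow{d_1}M\xrightarrow{\eps}k\to0.
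\]
\end{prop}

\begin{proof}
Let $E_{ij}$ be the matrix units. For a word $w$, let $t_{ij}$ denote $u_{ij}$ or $v_{ij}$, whichever can follow $w$. Then $d_1(wE_{ij})=wt_{ij}-\delta_{ij}w$. Induction on word length gives $\ker\eps=\im d_1$.

\emph{The kernel of $d_1$.}
Define a linear map $\partial$ from the span of the formal words to $\Mat_3(M)$ by
\[
\partial(e_0)=0,\qquad\partial(wt_{ij})=\delta_{ij}\partial(w)+wE_{ij}.
\]
Multiply the $(i,j)$ entry of each relation in \eqref{rel} on the left by a word $w$ of the appropriate parity, and apply $\partial$. The four results are
\[
(1+\tau)(wE_{ij}),\quad(1+\tau^{-1})(wE_{ji}),\quad(1+\tau)(q_jwE_{ij}),\quad(1+\tau^{-1})(q_j^{-1}wE_{ji}).
\]
If a combination $y$ of formal words vanishes in $M$, then $\partial(yt_{ij})=\delta_{ij}\partial(y)$. So $\partial$ descends to a map $M\to\operatorname{coker}(1+\tau)$. The composite $\partial d_1$ is the quotient map. Hence $\ker d_1=\im(1+\tau)$.

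\emph{The kernel of $d_3$.}
Let $h\in M_{\le m-1}$ have class $\bar h\in G_{m-1}\ot G'_{m-1}$. Modulo $M_{\le m-1}$, the $(i,j)$ entry of $d_3(h)$ is a nonzero scalar times $\bar h(x_i\ot y_j)$. By Lemma \ref{gr}(ii), $d_3$ induces an injection
\[
\bar d_3:G_{m-1}\ot G'_{m-1}\to\Mat_3(G_m\ot G'_m).
\]
In particular $d_3$ is injective.

\emph{The kernel of $1+\tau$.}
Let $Z\in\Mat_3(M_{\le m})$ satisfy $(1+\tau)Z=0$, and let $z\in\Mat_3(G_m\ot G'_m)$ be its class. Both $\tau Z$ and $\tau^{-1}Z$ equal $-Z$, so their classes in degree $m+1$ vanish. For either parity of $m$ this says
\[
\sum_iz_{ij}(x_i\ot y_l)=0\ \text{ for all }j,l,\qquad\sum_jz_{ij}(x_l\ot y_j)=0\ \text{ for all }i,l.
\]
By Lemma \ref{gr}(ii) we may cancel $y_l$ and $x_l$. Regard $z$ as an element of $(G_m\ot k^3)\ot(G'_m\ot k^3)$. It then lies in
\[
\ker(G_m\ot k^3\to G_{m+1})\ot\ker(G'_m\ot k^3\to G'_{m+1}),
\]
a space of dimension $n_{m-1}^2$. This space contains $\im\bar d_3$, because $(1+\tau)d_3=0$. Since $\bar d_3$ is injective, the two spaces have the same dimension and are equal.

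So there is $h\in M_{\le m-1}$ with $Z-d_3(h)\in\Mat_3(M_{\le m-1})$. As $M_{\le-1}=0$, induction on $m$ gives $Z\in\im d_3$.
\end{proof}

\begin{prop}\label{ext}
$\Ext^i_H(k,H)=0$ for $i\ne3$, and $\Ext^3_H(k,H)$ is one-dimensional.
\end{prop}

\begin{proof}
Put $N=\U e_0=N_0\oplus N_1$, where $N_s=e_s\U e_0$. Using the pairing $\langle Z,W\rangle=\sum_{i,j}Z_{ij}W_{ij}$, the dual of our resolution is
\[
N\xrightarrow{d_1^*}\Mat_3(N)\xrightarrow{1+\tau^*}\Mat_3(N)\xrightarrow{d_3^*}N,
\]
where, for $b=b_0+b_1\in N$ and $W=W_0+W_1\in\Mat_3(N)$,
\begin{align*}
d_1^*(b)&=(ub_1-b_0I)+(vb_0-b_1I),\\
\tau^*(W)&=uW_1^t+vQW_0^tQ^{-1},\\
d_3^*(W)&=\tr(Q^{-1}W_0+QW_1)-\sum_{i,j}\bigl(q_i^{-1}u_{ij}W_{1,ij}+q_jv_{ij}W_{0,ij}\bigr).
\end{align*}
There is an involutive anti-automorphism $\theta$ of $\U$ with
\[
\theta(e_s)=e_s,\qquad\theta(u_{ij})=q_iq_jv_{ij},\qquad\theta(v_{ij})=(q_iq_j)^{-1}u_{ij}.
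\]
Indeed, these formulas send the $(i,j)$ entry of each relation in \eqref{rel} to a multiple of its $(j,i)$ entry. The map $\theta$ takes $N_s$ onto $M_s$. Define a bijection $\Theta:\Mat_3(N)\to\Mat_3(M)$ by
\[
\Theta(W)=Q^{-1}\theta(W_0)+\theta(W_1)Q,
\]
with $\theta$ applied entrywise. Substitution gives
\[
\Theta d_1^*=-d_3\theta,\qquad\Theta\tau^*=\tau^{-1}\Theta,\qquad\theta d_3^*=-d_1\Theta.
\]
So, as a complex of vector spaces, the dual complex is isomorphic to the one with differentials $-d_3$, $1+\tau^{-1}$, $-d_1$. By Proposition \ref{res}, its only cohomology is $\operatorname{coker}d_1\cong k$, in degree $3$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use the following criterion \cite[\S\S2.1--2.2]{WYZ}. Suppose that a Hopf algebra $H$ has bijective antipode and that $k$ has a finite resolution by finitely generated projective $H$-modules. If $\Ext^*_H(k,H)$ is one-dimensional and concentrated in degree $d$, then $H$ is twisted CY of dimension $d$ and $\gl H=d$. Propositions \ref{res} and \ref{ext} verify these hypotheses with $d=3$. Proposition \ref{inf} gives $\gl L=\infty$.
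\end{proof}

The construction uses $\tr Q=0$, so $Q$ cannot be positive. It does not decide the corresponding question for compact quantum groups.

\section{Proof of Corollary C}

The implication (i)$\Rightarrow$(ii) is Yu's theorem. Assume (ii), and let $\C$ be the cogroupoid of Section 5. The algebras $H$, $A$ and $\bar A\cong A^{op}$ are twisted CY, while $\gl L=\infty$.

Let $\mathcal N$ be the set of subsets $\{i,j\}\subset I$ with $i\not\sim j$, allowing $i=j$. For $e\in\mathcal N$, put $f_e(i)=Y$ if $i\in e$, and $f_e(i)=X$ otherwise. Define
\[
\mathcal D(i,j)=\bigotimes_{e\in\mathcal N}\C(f_e(i),f_e(j)),
\]
with structure maps taken factor by factor. This is a connected cogroupoid with bijective antipodes, and each $\mathcal D(i,i)$ is cosemisimple.

If $i\not\sim j$, the factor for $e=\{i,j\}$ is $L$. So $\mathcal D(i,j)\cong L\ot B$ with $B\ne0$. A finite projective resolution of the module $k\ot B$ would restrict to one over $L$, and would force $\gl L=\pd_Lk<\infty$. Hence $\mathcal D(i,j)$ has infinite global dimension and is not twisted CY.

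If $i\sim j$, no $e\in\mathcal N$ contains both $i$ and $j$. For $i\ne j$ this is clear, and for $i=j$ it is (ii). So every factor is twisted CY, and so is their tensor product, by the K\"unneth formula. \qed

\end{document}
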